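\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand\conv{\operatorname{conv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{example}{Example}

\begin{document}

\title[Finite orbits of Busemann points and their means]
{A finite orbit of Busemann points of a nilpotent group
is determined by its mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Walsh's theorem that the finite orbits
of Busemann points of a finitely generated nilpotent group correspond to the
facets of the polytope spanned by the generators in the torsion-free
abelianisation. One passes from a facet to an orbit by taking a minimum of
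distance functions, and back again by averaging the orbit.
\end{abstract}

\maketitle

\section{Introduction}

A finitely generated group acts on the horofunction boundary of each of its
Cayley graphs. The finite orbits of this action are of particular interest,
because a horofunction in such an orbit restricts to a homomorphism on a
subgroup of finite index.

For $\Z^d$, finite orbits were found by Rieffel~\cite{rieffel}, and all the
orbits were described by Develin~\cite{develin}. Walsh~\cite{walsh} then
classified the finite orbits of Busemann points for every finitely generated
nilpotent group. His theorem has since been applied to quantum metric spaces by
Klisse~\cite{klisse}. Bodart and Tashiro~\cite{bodart_tashiro} have classified
the infinite orbits of Busemann points as well, for torsion-free groups of class
two with cyclic commutator subgroup. For general nilpotent groups, we know of no
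proof of Walsh's theorem other than the original one. In this paper, we give a
simpler proof.

The statement requires some notation. Let $G$ be a nilpotent group with finite
symmetric generating set $S$ and word metric $d$. Write $\phi:G\to\Z^N$ for the
quotient map onto the abelianisation modulo torsion, and set
$P:=\conv(\phi(S))\subset\R^N$. The origin is interior to $P$. So, for each facet
$F$ of $P$, exactly one linear functional on $\R^N$ equals $1$ on $F$. Composing
it with $\phi$ gives a homomorphism $f_F:G\to\R$. Let
$V_F:=S\cap\phi^{-1}(F)$, and let $M_F$ be the monoid generated by $V_F$.
When $N=0$, the polytope is regarded as having no facets.

Horofunctions are real-valued functions on $G$, so a finite orbit of them has an
arithmetic mean.

\begin{theorem}[Walsh]
\label{thm:main}
The finite orbits of Busemann points of $(G,d)$ are in natural bijection with the
facets of $P$. The orbit corresponding to a facet $F$ has mean $-f_F$, and
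contains the function
\begin{align*}
\xi_F(x):=\min_{m\in M_F}\big(d(x,m)-d(e,m)\big),
\end{align*}
whose stabiliser is the subgroup $\langle V_F\rangle$.
\end{theorem}

The bijection and the stabiliser are those of~\cite[Theorems~1.1 and~4.5]{walsh};
see Remark~\ref{rem:same}. What we add is the description by a minimum and a
mean, and this is the source of the simplification.

In~\cite{walsh}, the point $\xi_F$ is the limit of a periodic geodesic whose
period contains a pair of subwords for each simple commutator, and limits are
compared by splicing geodesics together. To recover a facet from a finite orbit,
that proof cuts a geodesic into blocks, shows that they may be concatenated
freely, and estimates lengths using rational points of a facet. Four inductions
on simple commutators support these steps.

Here, the invariance of $\xi_F$ follows from the existence of common multiples in
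$M_F$. In the other direction, the mean of the orbit supplies the functional
defining the facet, and two inequalities then identify the orbit. We need no
special word, no splicing criterion, and no expansions in simple commutators.
Nilpotency enters only through the three short lemmas of
Section~\ref{sec:nilpotent}, which are proved in full. Beyond the definitions,
the group theory we assume is the structure of finitely generated abelian groups
and the fact that finite generation passes to subgroups of finite index.
The proof also applies to non-symmetric generating sets, an extension anticipated
in~\cite{walsh}; see Remark~\ref{rem:nonsymmetric}.

\section{The Horofunction Boundary}

Let $E$ be the vector space of functions $\xi:G\to\R$ with $\xi(e)=0$, under
pointwise convergence. The group acts linearly and continuously on $E$ by
\begin{align*}
(g\xi)(x):=\xi(g^{-1}x)-\xi(g^{-1}).
\end{align*}
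Writing out the equation $g^{-1}\xi=\xi$, we see that $g$ fixes $\xi$ if and only
if
\begin{align}
\label{eqn:fixed}
\xi(gx)=\xi(g)+\xi(x)\qquad\text{for all $x\in G$}.
\end{align}
Thus $\xi$ is a homomorphism on its stabiliser. This observation is used
in~\cite{walsh}, and is credited to Karlsson in~\cite{bodart_tashiro}. The fixed
points in $E$ are exactly the homomorphisms $G\to\R$, which we call
\emph{characters}. They are the maps $\ell\circ\phi$ with $\ell$ a linear
functional on $\R^N$.

For $z\in G$, define $\psi_z\in E$ by $\psi_z(x):=d(x,z)-d(e,z)$, so that
$g\psi_z=\psi_{gz}$. A sequence $(z_n)$ in $G$ \emph{converges} to $\xi$ if
$\psi_{z_n}\to\xi$. The limits not of the form $\psi_z$ are the
\emph{horofunctions}. By the triangle inequality, they satisfy
\begin{align}
\label{eqn:lipschitz}
\xi(x)\le d(x,y)+\xi(y)\qquad\text{for all $x,y\in G$}.
\end{align}

A \emph{geodesic} is a map $\gamma:\N\to G$ with $d(\gamma(i),\gamma(j))=j-i$
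whenever $i\le j$. For each $x$, the sequence $d(x,\gamma(n))-n$ is
non-increasing and bounded below. Hence $\gamma$ converges, and its limit $\xi$
satisfies
\begin{align}
\label{eqn:descent}
\xi(\gamma(n))=\xi(\gamma(0))-n\qquad\text{for all $n\in\N$}.
\end{align}
Being unbounded below, $\xi$ is a horofunction. The limits of geodesics are the
\emph{Busemann points}.

\section{Preliminaries on Nilpotent Groups}
\label{sec:nilpotent}

We write $[a,b]:=a^{-1}b^{-1}ab$, and denote the lower central series by
$\Gamma_1:=G$ and $\Gamma_{i+1}:=[\Gamma_i,G]$. So $\Gamma_i$ is central modulo
$\Gamma_{i+1}$, and is trivial for large $i$.

The first lemma is the classical Ore condition; compare~\cite[Lemma~4.2]{walsh}.
The words in its proof come from the semigroup law of Mal'cev~\cite{malcev} and
Neumann and Taylor~\cite{neumann_taylor}.

\begin{lemma}
\label{lem:ore}
If $M$ is a submonoid of $G$ and $a,b\in M$, then $aM\cap bM\neq\emptyset$.
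\end{lemma}
\begin{proof}
Put $a_1:=a$, $b_1:=b$, $a_{i+1}:=a_ib_i$, and $b_{i+1}:=b_ia_i$. Then
$a_i\in aM$ and $b_i\in bM$. If $a_i\equiv b_i$ modulo $\Gamma_i$, then $a_i$ and
$b_i$ commute modulo $\Gamma_{i+1}$, which says that $a_{i+1}\equiv b_{i+1}$
modulo $\Gamma_{i+1}$. By induction, $a_i=b_i$ as soon as $\Gamma_i$ is trivial.
\end{proof}

The second lemma is a form of the well-known fact that real-valued homomorphisms
extend from finite-index subgroups of nilpotent groups. The mean plays the part
of the transfer.

\begin{lemma}
\label{lem:mean}
Let $\xi\in E$ have a finite orbit, with mean $\bar\xi$. Then, $\bar\xi$ is a
character, and $\xi-\bar\xi$ is bounded and vanishes on the stabiliser of $\xi$.
\end{lemma}
\begin{proof}
The mean is fixed by $G$, and so is a character. Let $U$ be the kernel of the
action on the orbit. It is normal, has finite index, and fixes
$\theta:=\xi-\bar\xi$.

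Suppose that $\theta(u)\neq0$ for some $u\in U$, and choose such a $u$ lying in
$\Gamma_i$ with $i$ as large as possible. For any $g\in G$, the commutator
$[u,g]$ lies in $U\cap\Gamma_{i+1}$, so $\theta([u,g])=0$. Since
$g^{-1}u=u[u,g]g^{-1}$, equation~\eqref{eqn:fixed} gives
\begin{align*}
(g\theta)(u)=\theta(g^{-1}u)-\theta(g^{-1})=\theta(u)+\theta([u,g])=\theta(u).
\end{align*}
This is impossible, because the orbit of $\theta$ has mean zero.

So $\theta$ vanishes on $U$. By~\eqref{eqn:fixed}, it is constant on each of the
finitely many cosets $Ux$, and is therefore bounded. On the stabiliser of $\xi$,
it is a bounded homomorphism, and hence zero.
\end{proof}

The third lemma is also standard, and is equivalent to~\cite[Lemma~3.2]{walsh}.
We deduce it from the second.

\begin{lemma}
\label{lem:index}
A subgroup $H$ of $G$ has finite index if and only if no non-zero character
vanishes on it.
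\end{lemma}
\begin{proof}
A character vanishing on a subgroup of finite index is bounded, and so is zero.

Now let $H$ have infinite index, and take the largest $i$ for which
$K:=H\Gamma_i$ has finite index. Then $K$ is finitely generated, and
$H\Gamma_{i+1}$ has infinite index in it. Since $\Gamma_i$ is central modulo
$\Gamma_{i+1}$, the subgroup $H\Gamma_{i+1}$ is normal in $K$ with abelian
quotient. So some non-zero homomorphism $\chi:K\to\Z$ vanishes on $H$.

Choose a set $T\ni e$ of representatives of the right cosets of $K$, and define
$\xi(kt):=\chi(k)$ for $k\in K$ and $t\in T$. By~\eqref{eqn:fixed}, $K$ fixes
$\xi$. Thus $\xi$ has a finite orbit, and by Lemma~\ref{lem:mean} its mean is a
character extending $\chi$.
\end{proof}

\section{Facets and Finite Orbits}

We say that a character $f$ is \emph{supporting} if $\max_{s\in S}f(s)=1$. Given
such an $f$, let $V:=\{s\in S\mid f(s)=1\}$, and let $M$ be the monoid generated
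by $V$. As in~\cite[Lemma~4.1]{walsh}, we start from the fact that
\begin{align}
\label{eqn:length}
f(x)\le d(e,x),\qquad\text{with equality if and only if $x\in M$}.
\end{align}
Indeed, applying $f$ to a shortest word for $x$ gives the inequality, and shows
that equality forces every letter to be in $V$. Conversely, if $x$ is a product
of $n$ elements of $V$, then $d(e,x)\le n=f(x)$.

Let $m\in M$. If $y\in mM$, then $d(e,y)=d(e,m)+d(m,y)$ by~\eqref{eqn:length}.
The triangle inequality now gives the usual monotonicity along geodesics:
\begin{align}
\label{eqn:monotone}
\psi_y\le\psi_m\qquad\text{for all $y\in mM$}.
\end{align}
We also get from~\eqref{eqn:length} that
\begin{align}
\label{eqn:lower}
\psi_m(x)+f(x)=d(e,x^{-1}m)-f(x^{-1}m)\ge0\qquad\text{for all $x\in G$}.
\end{align}
Since the $\psi_m$ are integer valued, we may therefore define
\begin{align*}
\xi_f(x):=\min_{m\in M}\psi_m(x).
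\end{align*}

\begin{theorem}
\label{thm:stabiliser}
For every supporting character $f$, the function $\xi_f$ is a Busemann point. Its
stabiliser is $\langle V\rangle$, and it agrees there with $-f$.
\end{theorem}
\begin{proof}
Call a sequence in $M$ \emph{cofinal} if, for each $m\in M$, it eventually stays
in $mM$. By~\eqref{eqn:monotone}, every cofinal sequence converges to $\xi_f$.

List the elements of $M$ as $x_1,x_2,\dots$. Starting from $m_0:=e$, use
Lemma~\ref{lem:ore} to choose $m_n\in m_{n-1}M\cap x_nM$. The sequence $(m_n)$ is
cofinal; in particular, $f(m_n)\to\infty$. Joining its consecutive terms by words
in $V$ gives an infinite path, which is a geodesic by~\eqref{eqn:length}. So
$\xi_f$ is a Busemann point.

Let $v\in V$. Given $m\in M$, Lemma~\ref{lem:ore} provides $y\in M$ with
$vy\in mM$. For large $n$ we have $m_n\in yM$, and so $vm_n\in mM$. Thus $(vm_n)$
is cofinal too, whence $v\xi_f=\xi_f$. This shows that the stabiliser contains
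$\langle V\rangle$.

On the stabiliser, $\xi_f+f$ is a homomorphism. It is non-negative
by~\eqref{eqn:lower}, and hence zero. So, if $x$ is in the stabiliser, then
equality holds in~\eqref{eqn:lower} for some $m\in M$. By~\eqref{eqn:length},
$x^{-1}m\in M$, and therefore $x\in\langle V\rangle$.
\end{proof}

\begin{corollary}
\label{cor:facet}
The orbit of $\xi_f$ is finite if and only if $f=f_F$ for some facet $F$ of $P$.
In this case, its mean is $-f$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:stabiliser} and Lemma~\ref{lem:index}, the orbit is finite if
and only if no non-zero character vanishes on $V$, that is, if and only if
$\phi(V)$ spans $\R^N$. Write $f=\ell\circ\phi$. The supporting hyperplane
$\{\ell=1\}$ misses the origin and meets $P$ in the face $\conv(\phi(V))$. So
$\phi(V)$ spans $\R^N$ exactly when this face is a facet.

When the orbit is finite, its mean is a character agreeing with $\xi_f$ on
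$\langle V\rangle$, by Lemma~\ref{lem:mean}. It thus agrees with $-f$ on a
subgroup of finite index, and so everywhere.
\end{proof}

It remains to show that we have found all the finite orbits.

\begin{theorem}
\label{thm:converse}
Let $O$ be a finite orbit of Busemann points, and denote its mean by $-f$. Then,
$f$ is a supporting character and $\xi_f\in O$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:mean}, $f$ is a character. By~\eqref{eqn:lipschitz},
$-\xi(s)\le1$ for all $\xi\in O$ and $s\in S$, and so $f\le1$ on $S$. Take a
geodesic $\gamma(n)=\gamma(0)s_1\cdots s_n$, with each $s_i\in S$, whose limit
$\eta$ is in $O$. By~\eqref{eqn:descent},
\begin{align*}
\sum_{i=1}^n\big(1-f(s_i)\big)=(\eta+f)(\gamma(0))-(\eta+f)(\gamma(n)).
\end{align*}
The right-hand side is bounded, by Lemma~\ref{lem:mean}. The terms on the left
are non-negative and take only finitely many values. So there is a $j$ such that
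$f(s_i)=1$ for all $i>j$. In particular, $f$ is supporting. The point
$\xi:=\gamma(j)^{-1}\eta$ of $O$ is the limit of the elements $s_{j+1}\cdots s_n$
of the associated monoid $M$. Hence $\xi\ge\xi_f$.

For the opposite inequality, let $m\in M$. Since $O$ is finite, some power
$y:=m^k$ with $k\ge1$ fixes $\xi$. Lemma~\ref{lem:mean} and~\eqref{eqn:length}
give $\xi(y)=-f(y)=-d(e,y)$. So, by~\eqref{eqn:lipschitz}
and~\eqref{eqn:monotone},
\begin{align*}
\xi(x)\le d(x,y)+\xi(y)=\psi_y(x)\le\psi_m(x)\qquad\text{for all $x\in G$}.
\end{align*}
Minimising over $m$, we obtain $\xi\le\xi_f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each facet $F$, the character $f_F$ is supporting and $\xi_F=\xi_{f_F}$. By
Theorem~\ref{thm:stabiliser} and Corollary~\ref{cor:facet}, this is a Busemann
point with stabiliser $\langle V_F\rangle$, and its orbit is finite with mean
$-f_F$. Distinct facets give distinct means, and hence distinct orbits. By
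Theorem~\ref{thm:converse}, every finite orbit of Busemann points contains some
$\xi_f$, and by Corollary~\ref{cor:facet} this $f$ comes from a facet.
\end{proof}

We end with two remarks and an example.

\begin{remark}
\label{rem:same}
The point $\xi$ attached to a facet $F$ in~\cite{walsh} is our $\xi_F$. Indeed,
it has a finite orbit and is a limit of elements of $M_F$, so
$\xi\ge\xi_F\ge-f_F$. By Lemma~\ref{lem:mean}, the character $\bar\xi+f_F$ is
bounded below, and hence zero. The second paragraph of the proof of
Theorem~\ref{thm:converse} now gives $\xi\le\xi_F$.
\end{remark}

\begin{remark}
\label{rem:nonsymmetric}
Suppose that the finite set $S$ is not symmetric but generates $G$ as a monoid,
and let $d(x,y)$ be the length of a shortest word in $S$ representing $x^{-1}y$.
Every non-zero character is positive somewhere on $S$, so the origin is still
interior to $P$. We have never interchanged the arguments of $d$. Therefore
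Theorem~\ref{thm:main} holds in this setting, with the same definitions and the
same proof.
\end{remark}

\begin{example}
Let $G$ be the discrete Heisenberg group with its usual generators
$S=\{a^{\pm1},b^{\pm1}\}$. The polytope is a square, and the sets $V_F$ are the
four pairs $\{a^{\epsilon},b^{\delta}\}$ with $\epsilon,\delta\in\{-1,+1\}$. Each
pair generates $G$, so each $\xi_F$ is a fixed point and equals $-f_F$. The
Busemann points with finite orbit are thus the four characters sending $a$ to
$-\epsilon$ and $b$ to $-\delta$. This agrees with the calculation from the exact
word length formula in~\cite[Section~5]{walsh}.
\end{example}

\begin{thebibliography}{9}

\bibitem{bodart_tashiro}
C.~Bodart and K.~Tashiro.
\newblock Horofunctions on the Heisenberg and Cartan groups.
\newblock arXiv:2407.11943, 2024.

\bibitem{develin}
M.~Develin.
\newblock Cayley compactifications of abelian groups.
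\newblock \emph{Ann. Comb.}, 6:295--312, 2002.

\bibitem{klisse}
M.~Klisse.
\newblock Crossed products as compact quantum metric spaces.
\newblock arXiv:2303.17903, 2023.

\bibitem{malcev}
A.~I. Mal'cev.
\newblock Nilpotent semigroups (in Russian).
\newblock \emph{Uchen. Zap. Ivanovsk. Ped. Inst.}, 4:107--111, 1953.

\bibitem{neumann_taylor}
B.~H. Neumann and T.~Taylor.
\newblock Subsemigroups of nilpotent groups.
\newblock \emph{Proc. Roy. Soc. Ser. A}, 274:1--4, 1963.

\bibitem{rieffel}
M.~A. Rieffel.
\newblock Group $C^*$-algebras as compact quantum metric spaces.
\newblock \emph{Doc. Math.}, 7:605--651, 2002.

\bibitem{walsh}
C.~Walsh.
\newblock The action of a nilpotent group on its horofunction boundary has finite
orbits.
\newblock \emph{Groups Geom. Dyn.}, 5(1):189--206, 2011.
\newblock Numbering as in arXiv:0806.0966.

\end{thebibliography}

\end{document}
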